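\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tcf}{tcf}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\cov}{cov}
\newcommand{\restr}{\upharpoonright}

\begin{document}
\title{Pseudopowers without transitive generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Eisworth's formula relating the pseudopowers of a singular cardinal, and of its consequences for covering numbers. The proof does not need the covering hypothesis of the original theorem, so it also confirms his conjecture that this hypothesis can be dropped.
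\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Eisworth proved in \cite{dichotomy} that every singular cardinal $\mu$ of cofinality $\aleph_6$ satisfies
\begin{equation}\label{example}
\cov(\mu,\mu,\aleph_9,\aleph_2)=\cov(\mu,\mu,\aleph_7,\aleph_2)+\cov(\mu,\mu,\aleph_9,\aleph_6).
\end{equation}
This is an instance of his main theorem \cite[Section 5.2]{dichotomy}, which says that if $\mu$ is singular and $\sigma<\tau\leq\cf(\mu)<\theta<\mu$ with $\sigma,\tau,\theta$ regular, then
\begin{equation}\label{formula}
\PP_{\Gamma(\theta,\sigma)}(\mu)=\PP_{\Gamma(\sigma)}(\mu)\cup\PP_{\Gamma(\theta,\tau)}(\mu),
\end{equation}
provided that
\begin{equation}\label{proviso}
\cov(\rho,\rho,\sigma,2)<\cf(\mu)\quad\text{whenever }\sigma\leq\rho<\tau.
\end{equation}
He conjectured that (\ref{formula}) always holds with $\tau=\cf(\mu)$ \cite[Question 3]{dichotomy}.

We prove (\ref{formula}) without assuming (\ref{proviso}). The main tool is a descent on $\max\pcf$ that takes $\omega$ steps and uses only directedness and scales. For uncountable $\sigma$, which is the case that yields equations like (\ref{example}), the proof consists of three applications of this descent and involves no generators or elementary submodels. The case $\sigma=\aleph_0$ needs one further lemma, which we prove in full.

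\subsection{Background from pcf theory}
A set $E$ of regular cardinals is \emph{progressive} if $|E|<\min(E)$. For such $E$ we write $m(E)=\max\pcf(E)$, with $m(\emptyset)=0$, so that $J_{<\nu}[E]=\{X\subseteq E:m(X)<\nu\}$. We use the following textbook facts about nonempty progressive sets \cite[Sections 3 and 4]{AM}.
\begin{itemize}
\item[(F1)] $m(E)$ exists, and $m(D)\leq m(E)$ for every progressive $D\subseteq\pcf(E)$.
\item[(F2)] Any family of fewer than $\nu$ members of $\prod E$ has a strict upper bound modulo $J_{<\nu}[E]$.
\item[(F3)] $\prod E$ has a pointwise cofinal subset of size $m(E)$. It also has a \emph{scale} $\langle f^E_\alpha:\alpha<m(E)\rangle$, increasing and cofinal modulo $J_{<m(E)}[E]$.
\end{itemize}
We fix a scale for each $E$, and give its functions the value $0$ outside $E$.

Let $\pcf_\sigma(E)$ be the set of true cofinalities $\tcf(\prod E/J)$, where $J$ is a proper ideal on $E$ closed under unions of fewer than $\sigma$ sets (a \emph{$\sigma$-complete} ideal). This set grows with $E$, and $\pcf_{\aleph_0}(E)=\pcf(E)$. If $\nu=\tcf(\prod E/J)$ and $X\subseteq E$ is not in $J$, then $\tcf(\prod X/J)=\nu$, so $\nu\in\pcf(X)$.

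\subsection{Pseudopowers}
Let $\mu$ be singular, and let $\sigma\leq\cf(\mu)<\theta<\mu$ with $\sigma$ and $\theta$ regular. A cardinal $\lambda>\mu$ belongs to $\PP_{\Gamma(\theta,\sigma)}(\mu)$ if $\lambda=\tcf(\prod A/J)$ for some progressive $A$ cofinal in $\mu$ with $|A|<\theta$, and some proper $\sigma$-complete ideal $J$ containing the bounded subsets of $A$. (In \cite{dichotomy} one also asks that $\lambda=m(A)$. This can be arranged by shrinking $A$, as in Lemma~\ref{basic}(1) below.) The supremum of this set is $\pp_{\Gamma(\theta,\sigma)}(\mu)$, and $\Gamma(\sigma)$ abbreviates $\Gamma(\cf(\mu)^+,\sigma)$.

The only result we quote about these sets is Shelah's \cite[II, 2.3]{cardarith}.

\begin{theorem}[{\sf No Holes}]
If $\nu\in\PP_{\Gamma(\theta,\sigma)}(\mu)$, then every regular cardinal in the interval $(\mu,\nu]$ belongs to $\PP_{\Gamma(\theta,\sigma)}(\mu)$.
\end{theorem}

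\subsection{Covering numbers}
The number $\cov(\mu,\mu,\theta,\sigma)$ is the least size of a family $\mathcal P\subseteq[\mu]^{<\mu}$ such that each set in $[\mu]^{<\theta}$ is covered by fewer than $\sigma$ members of $\mathcal P$. As in \cite{dichotomy}, we pass from (\ref{formula}) to covering numbers by a theorem of Shelah \cite[II, 5.4]{cardarith}. It plays no part in the proof of (\ref{formula}).

\begin{theorem}[{\sf cov vs.\ pp}]\label{covpp}
If $\aleph_0<\sigma\leq\cf(\mu)<\theta<\mu$ with $\sigma$ and $\theta$ regular, then $\cov(\mu,\mu,\theta,\sigma)=\pp_{\Gamma(\theta,\sigma)}(\mu)$.
\end{theorem}

\subsection{Earlier work}
The only earlier proof of (\ref{formula}) known to us is the one in \cite{dichotomy}. It starts from Shelah's technical construction of transitive generators that interact well with an elementary submodel \cite[6.7A and 6.7B]{further}, quoted as a black box. It then develops a representation theory for eventually closed cardinals, and transfers the results to $\mu$ through the Pseudopower Dichotomy. From this we keep one idea, that of passing to the least cardinal where something goes wrong, which Eisworth traces to \cite[VIII, 1.9]{cardarith}.

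Our descent does the work of the reduction theorems in \cite[Section 2]{dichotomy} and \cite[Proposition 2.3]{GS2}, both proved with transitive generators. A descent of the same shape, with cardinality where we have $\max\pcf$, appears in Eisworth's recent proof of Theorem~\ref{covpp} \cite{covering}, which develops an idea from \cite{more}. The lemma for $\sigma=\aleph_0$ is a weak form of \cite[VIII, 1.1]{cardarith}. Its proof uses Shelah's method of characteristic functions (see \cite[Section 5]{AM} and \cite[Section 6]{further}), and is short because we can afford $\aleph_1$ extra cardinals.

\subsection{Structure of the paper}
\begin{itemize}
\item Section 2 contains the descent and its substitute for $\sigma=\aleph_0$.
\item Section 3 proves a transitivity law for intervals of regular cardinals.
\item Section 4 reads off (\ref{formula}) and the equations between covering numbers.
\end{itemize}

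\section{Covering by small sets}

\subsection{Small sets}
In Sections 2 and 3 we fix uncountable regular cardinals $\theta<\lambda$. The letters $\pi,\rho,\sigma,\tau,\upsilon$ denote infinite regular cardinals that are at most $\theta$.

\begin{definition}
A set of regular cardinals above $\theta$ is \emph{admissible} if it has size less than $\theta$. An admissible set $E$ is \emph{small} if $m(E)<\lambda$, and \emph{$\sigma$-small} if it is the union of fewer than $\sigma$ small sets. An arbitrary set of regular cardinals above $\theta$ is \emph{$(\rho,\sigma)$-tame} if all its subsets of size less than $\rho$ are $\sigma$-small.
\end{definition}

Thus ``$\aleph_0$-small'' just means ``small''. We record three standard observations.

\begin{lemma}\label{basic}
Let $E$ be admissible.
\begin{enumerate}
\item Each proper ideal $J$ on $E$ has a positive set $X$ with $\tcf(\prod X/J)=m(X)$.
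\item $E$ is the union of fewer than $\sigma$ sets $X$ with $m(X)\in\pcf_\sigma(E)$.
\item If $E$ is $\sigma$-small, then so is every admissible subset of $\pcf_\sigma(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $X\notin J$ with $m(X)$ least. Then $J_{<m(X)}[X]\subseteq J$, and (F3) applies. If (2) fails, the sets $X\subseteq E$ with $m(X)\in\pcf_\sigma(E)$ generate a proper $\sigma$-complete ideal, and (1) says that one of them is positive for it. This is absurd. For (3), if $E$ is the union of fewer than $\sigma$ small sets $E_i$, then $\pcf_\sigma(E)\subseteq\bigcup_i\pcf(E_i)$, and (F1) applies.
\end{proof}

\subsection{Descending on $\max\pcf$}
The first lemma removes a single small set so as to lower $\max\pcf$ on many sets at once.

\begin{lemma}\label{step}
Let $\mathcal P$ be a family of fewer than $\theta$ nonempty subsets of an admissible set $A$. If $D=\{m(P):P\in\mathcal P\}$ is small, then there is a small $S\subseteq A$ such that $m(P\setminus S)<m(P)$ for all $P\in\mathcal P$.
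\end{lemma}

\begin{proof}
Take a pointwise cofinal $\mathcal G\subseteq\prod D$ of size less than $\lambda$. For $g\in\mathcal G$ put
\[
\hat g=\sup\{f^P_{g(m(P))}:P\in\mathcal P\}\in\prod A.
\]
By (F2) there is an $h\in\prod A$ such that $S_g=\{a\in A:\hat g(a)\geq h(a)\}$ is small for every $g\in\mathcal G$. Since $|\mathcal P|<\theta<\min(D)$, we can choose $g\in\mathcal G$ so large that, for each $P\in\mathcal P$,
\[
h\restr P<f^P_{g(m(P))}\quad\text{modulo }J_{<m(P)}[P].
\]
This inequality fails at every point of $P\setminus S_g$. Hence $m(P\setminus S_g)<m(P)$.
\end{proof}

Repeating this step $\omega$ times exhausts all the sets involved.

\begin{lemma}[{\sf Descent}]\label{descent}
Suppose $\pi\leq\rho$ and $\upsilon>\aleph_0$. Let $\mathcal E$ be a family of fewer than $\rho$ subsets of an admissible set $A$, and assume that $T=\bigcup_{E\in\mathcal E}\pcf_\pi(E)$ is $(\rho,\upsilon)$-tame. Then there is a family $\mathcal S$ of fewer than $\upsilon$ small subsets of $A$ such that each $E\in\mathcal E$ is covered by fewer than $\pi$ members of $\mathcal S$.
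\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(2), any subset of a member of $\mathcal E$ can be \emph{split}, that is, written as the union of fewer than $\pi$ \emph{pieces} $P$ with $m(P)\in T$. We define families $\mathcal P_n$ of fewer than $\rho$ pieces, starting with the family $\mathcal P_0$ obtained by splitting each member of $\mathcal E$.

Given $\mathcal P_n$, tameness writes $\{m(P):P\in\mathcal P_n\}$ as the union of fewer than $\upsilon$ small sets. Apply Lemma~\ref{step} to each of the corresponding subfamilies of $\mathcal P_n$. This gives a family $\mathcal S_n$ of fewer than $\upsilon$ small sets such that each $P\in\mathcal P_n$ has some $S_P\in\mathcal S_n$ with $m(P\setminus S_P)<m(P)$. Split all the sets $P\setminus S_P$ to obtain $\mathcal P_{n+1}$.

The family $\mathcal S=\bigcup_n\mathcal S_n$ has size less than $\upsilon$, as $\upsilon$ is regular and uncountable. Each piece $P$ is covered by one member of $\mathcal S$ together with fewer than $\pi$ pieces $Q$ satisfying $m(Q)<m(P)$. By induction on $m(P)$, each piece is covered by fewer than $\pi$ members of $\mathcal S$. The same then holds for each $E\in\mathcal E$.
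\end{proof}

\subsection{Finite covers}
When $\upsilon=\aleph_0$ we cannot afford a new small set at each of the $\omega$ steps, so we arrange to treat all the steps together. A reader interested only in uncountable $\sigma$, or only in covering numbers, can skip this subsection.

\begin{lemma}\label{finite}
Suppose $\tau\geq\aleph_2$, and let $\mathcal E$ be a family of fewer than $\tau$ admissible sets. If $\bigcup_{E\in\mathcal E}\pcf(E)$ is $(\tau,\aleph_0)$-tame, then $A=\bigcup\mathcal E$ is small.
\end{lemma}

\begin{proof}
Below, $E$ ranges over nonempty admissible subsets of $\pcf(A)$. For $\gamma<m(E)$ of cofinality $\theta$ and $a\in E$, let $F^E_\gamma(a)$ be the least ordinal that exceeds $f^E_\alpha(a)$ for club many $\alpha<\gamma$. In all other cases put $F^E_\gamma(a)=0$. Note that $F^E_\gamma(a)<a$, as $a>\theta$ is regular.

Take a continuous increasing chain $\langle N_i:i<\theta\rangle$ of elementary submodels of a large $H(\Omega)$, each of size less than $\theta$, with $\langle N_i:i\leq j\rangle\in N_{j+1}$. We require that $N_0$ contain $\theta$, $\lambda$, $\mathcal E$, the members of $\mathcal E$, and the map assigning to each $E$ its scale. Let $N=\bigcup_iN_i$. Since $\theta\subseteq N$, every $E\in N$ is a subset of $N$. For regular $\nu>\theta$ put
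\[
\chi_i(\nu)=\sup(N_i\cap\nu)\quad\text{and}\quad\chi(\nu)=\sup(N\cap\nu).
\]
If $\nu\in N$, the ordinals $\chi_i(\nu)$ lie in $N$ and form a club in $\chi(\nu)$, which has cofinality $\theta$. For $E\in N$ with $\nu=m(E)$, and $i<j<\theta$, write
\[
F^E=F^E_{\chi(\nu)}\quad\text{and}\quad E_{ij}=\{a\in E:f^E_{\chi_j(\nu)}(a)<\chi_i(a)\}.
\]
We have $F^E\leq\chi$ on $E$, because each $f^E_{\chi_j(\nu)}(a)$ lies in $N\cap a$. As $|E|<\theta$, there is a club $K_E\subseteq\theta$ such that for all $i\in K_E$ and $a\in E$:
\begin{itemize}
\item $E\in N_i$ and $f^E_{\chi_i(\nu)}(a)<F^E(a)$;
\item if $F^E(a)<\chi(a)$, then $F^E(a)\leq\chi_i(a)$.
\end{itemize}
For $i<j$ in $K_E$ it follows that
\begin{equation}\label{key}
m(E_{ij})<m(E)\quad\text{and}\quad F^E=\chi\text{ on }E\setminus E_{ij}.
\end{equation}
The first part holds because $\chi_i\restr E$ belongs to $N_j$, and so is dominated modulo $J_{<\nu}[E]$ by some $f^E_\alpha$ with $\alpha<\chi_j(\nu)$. For the second, $F^E(a)<\chi(a)$ gives $f^E_{\chi_j(\nu)}(a)<F^E(a)\leq\chi_i(a)$. Iterating (\ref{key}) until we reach the empty set, we find sets $E=E^0\supseteq\dots\supseteq E^n$ in $N$ with
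\begin{equation}\label{max}
\chi\restr E=\max(F^{E^0},\dots,F^{E^n}).
\end{equation}

We now find, inside $N$, a family of fewer than $\tau$ sets in which this iteration can be carried out for every member of $\mathcal E$. The set $K$ of those $i$ such that $i\in K_E$ for all $E\in N_i$ is a club in $\theta$. Choose a limit point $\beta$ of $K$ of cofinality $\omega_1$, and a club $e\in N$ in $\beta$ of order type $\omega_1$. Close $\mathcal E$ under the operations $E\mapsto E_{ij}$ for $i<j$ in $e$, discard the empty set, and call the result $\mathcal E^*$. Then
\[
\mathcal E^*\in N,\qquad\mathcal E^*\subseteq N_\beta,\qquad|\mathcal E^*|\leq|\mathcal E|+\aleph_1<\tau.
\]
Since $e\cap K$ is unbounded in $\beta$, each $E\in\mathcal E^*$ satisfies (\ref{key}) for some $i<j$ in $e$. So (\ref{max}) can be achieved within $\mathcal E^*$, and $\chi\restr A=\sup\{F^E:E\in\mathcal E^*\}$.

The set $D=\{m(E):E\in\mathcal E^*\}$ belongs to $N$, and it is small by tameness. Apply (\ref{max}) to $D$, obtaining $D^0,\dots,D^n\in N$. Then $\chi\restr D$ is a member of
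\[
\mathcal G=\{\max(F^{D^0}_{\gamma_0},\dots,F^{D^n}_{\gamma_n}):\gamma_k<m(D^k)\text{ for all }k\leq n\},
\]
and $\mathcal G\in N$ has size at most $m(D)<\lambda$. For $g\in\mathcal G$ put
\[
\hat g=\sup\{F^E_{g(m(E))}:E\in\mathcal E^*\}\in\prod A.
\]
By (F2) and elementarity, there is an $h\in N\cap\prod A$ such that $\{a\in A:\hat g(a)\geq h(a)\}$ is small for all $g\in\mathcal G$. For $g=\chi\restr D$ we have $\hat g=\chi\restr A>h$, so this small set is all of $A$.
\end{proof}

\section{Intervals of regular cardinals}

\subsection{Two consequences of No Holes}
Write $R(\xi,\zeta)$ for the set of regular cardinals strictly between $\xi$ and $\zeta$, where always $\xi\geq\theta$. The next two lemmas are the forms in which we use Shelah's inverse monotonicity and continuity of pseudopowers \cite[II, Section 2]{cardarith}.

\begin{lemma}\label{holes}
Suppose $B\subseteq R(\xi,\zeta)$ is admissible and $\nu\in\pcf_\sigma(B)$. Then every regular $a\in(\xi,\nu]$ belongs to $\pcf_\sigma(B_a)$ for some admissible $B_a\subseteq R(\xi,\zeta)$.
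\end{lemma}

\begin{proof}
If $a<\zeta$, take $B_a=\{a\}$. Otherwise $\nu\notin B$, so an ideal $J$ witnessing $\nu\in\pcf_\sigma(B)$ contains all singletons. The least $\zeta'\leq\zeta$ with $B\cap\zeta'\notin J$ is then a singular cardinal above $\xi$, with $\sigma\leq\cf(\zeta')<\theta$ and $\nu\in\PP_{\Gamma(\theta,\sigma)}(\zeta')$. By No Holes, $a\in\PP_{\Gamma(\theta,\sigma)}(\zeta')$. Let $B_a$ be the part above $\xi$ of a set witnessing this.
\end{proof}

\begin{lemma}\label{translate}
Suppose $\mu$ is singular and $\sigma\leq\cf(\mu)<\rho\leq\theta<\mu<\lambda$. Then $\lambda\notin\PP_{\Gamma(\rho,\sigma)}(\mu)$ if and only if $R(\xi,\mu)$ is $(\rho,\sigma)$-tame for some $\xi<\mu$.
\end{lemma}

\begin{proof}
If $A$ and $J$ witness $\lambda\in\PP_{\Gamma(\rho,\sigma)}(\mu)$, then $J$ contains the bounded subsets and the $\sigma$-small subsets of $A$. So no set $A\cap R(\xi,\mu)$ is $\sigma$-small.

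Conversely, suppose that no $R(\xi,\mu)$ is $(\rho,\sigma)$-tame. Taking the union of $\cf(\mu)$ witnesses, we obtain an admissible $A\subseteq\mu$ with $|A|<\rho$ such that no $A\setminus\xi$ with $\xi<\mu$ is $\sigma$-small. Then
\[
J=\{X\subseteq A:X\setminus\xi\text{ is $\sigma$-small for some }\xi<\mu\}
\]
is a proper $\sigma$-complete ideal containing the bounded sets and the small sets. By Lemma~\ref{basic}(1), some $X\notin J$ has $m(X)\in\PP_{\Gamma(\rho,\sigma)}(\mu)$. As $m(X)\geq\lambda$, No Holes finishes the proof.
\end{proof}

\subsection{A transitivity law}
The following theorem is the core of the paper. Its last paragraph replaces the counting argument for which (\ref{proviso}) was needed in \cite{dichotomy}.

\begin{theorem}\label{transitive}
Suppose $\sigma<\tau\leq\theta$ and $\tau\geq\aleph_2$. If $R=R(\xi,\mu)$ is both $(\theta,\tau)$-tame and $(\tau,\sigma)$-tame, then it is $(\theta,\sigma)$-tame.
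\end{theorem}

\begin{proof}
Otherwise, let $\eta\leq\mu$ be least such that some admissible $A\subseteq R(\xi,\eta)$ is not $\sigma$-small. Singletons from $R$ are small, so $\eta$ is a limit ordinal, $A$ is cofinal in $\eta$, and $\cf(\eta)<\theta$. Let $\mathcal E=\{A\cap\zeta:\zeta\in Z\}$, where $Z$ is cofinal in $\eta$ and has order type $\cf(\eta)$.

We claim that $\pcf_\sigma(A\cap\zeta)\subseteq R$ for each $\zeta<\eta$. If not, this set has a member that is at least $\eta$. By Lemma~\ref{holes}, each $a\in A$ then lies in $\pcf_\sigma(B_a)$ for some admissible $B_a\subseteq R(\xi,\zeta)$. The union $B$ of these sets is admissible, and it is $\sigma$-small by the minimality of $\eta$. As $A\subseteq\pcf_\sigma(B)$, this contradicts Lemma~\ref{basic}(3).

So $\bigcup_{E\in\mathcal E}\pcf_\sigma(E)$ inherits both tameness properties of $R$. We reach a contradiction by showing that $A$ is $\sigma$-small.

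\smallskip
\emph{Case 1: $\cf(\eta)<\tau$.} If $\sigma>\aleph_0$, apply Descent to $\mathcal E$ with $(\pi,\rho,\upsilon)=(\sigma,\tau,\sigma)$. If $\sigma=\aleph_0$, apply Lemma~\ref{finite}.

\smallskip
\emph{Case 2: $\cf(\eta)\geq\tau$.} Apply Descent to $\mathcal E$ with $(\pi,\rho,\upsilon)=(\sigma,\theta,\tau)$. We get a family $\mathcal S$ of fewer than $\tau$ small subsets of $A$ such that every bounded subset of $A$ is covered by fewer than $\sigma$ members of $\mathcal S$.

If $\sigma=\aleph_0$, we note that $\mathcal S$ has fewer than $\cf(\eta)$ finite subfamilies. One of them therefore covers $A\cap\zeta$ for cofinally many $\zeta<\eta$, and so covers $A$.

If $\sigma>\aleph_0$, it is enough to show that $\pcf_\tau(A)$ is $(\tau,\sigma)$-tame, for then we can apply Descent to $\{A\}$ with $(\pi,\rho,\upsilon)=(\tau,\tau,\sigma)$. So let $Y\subseteq\pcf_\tau(A)$ have size less than $\tau$. For $y\in Y$, a $\tau$-complete ideal witnessing $y\in\pcf_\tau(A)$ contains every $S\in\mathcal S$ with $y\notin\pcf(S)$. These sets cannot cover $A$, so there is an $a_y\in A$ such that, for all $S\in\mathcal S$,
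\[
a_y\in S\Longrightarrow y\in\pcf(S).
\]
The set $\{a_y:y\in Y\}$ is bounded in $\eta$, so it is covered by some $\mathcal S_0\subseteq\mathcal S$ of size less than $\sigma$. Hence $Y\subseteq\bigcup_{S\in\mathcal S_0}\pcf(S)$, and $Y$ is $\sigma$-small by (F1).
\end{proof}

\section{Pseudopowers and covering numbers}

\subsection{The formula}
We can now prove (\ref{formula}) with no covering hypothesis.

\begin{theorem}\label{main}
Suppose $\mu$ is singular and $\sigma\leq\tau\leq\cf(\mu)<\theta<\mu$, where $\sigma$, $\tau$, and $\theta$ are infinite regular cardinals. Then
\[
\PP_{\Gamma(\theta,\sigma)}(\mu)=\PP_{\Gamma(\sigma)}(\mu)\cup\PP_{\Gamma(\theta,\tau)}(\mu),
\]
and hence $\pp_{\Gamma(\theta,\sigma)}(\mu)=\pp_{\Gamma(\sigma)}(\mu)+\pp_{\Gamma(\theta,\tau)}(\mu)$.
\end{theorem}

\begin{proof}
The right side is contained in the left by definition, and equality is trivial if $\sigma=\tau$. So assume $\sigma<\tau$, put $\kappa=\cf(\mu)\geq\aleph_1$, and let $\lambda>\mu$ be a regular cardinal in neither set on the right. By Lemma~\ref{translate}, for all large $\xi<\mu$ the interval $R(\xi,\mu)$ is $(\kappa^+,\sigma)$-tame and $(\theta,\tau)$-tame. In particular it is $(\theta,\kappa^+)$-tame. Theorem~\ref{transitive}, with $\kappa^+$ in place of $\tau$, shows that it is $(\theta,\sigma)$-tame. By Lemma~\ref{translate} again, $\lambda\notin\PP_{\Gamma(\theta,\sigma)}(\mu)$.
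\end{proof}

This contains both theorems of \cite[Sections 5.1 and 5.2]{dichotomy}. The first of them is the case $\sigma=\aleph_0$ and $\tau=\cf(\mu)$. Taking $\tau=\cf(\mu)$ for arbitrary $\sigma$ answers Question 3 of that paper.

\subsection{Returning to the example}
Applying Theorem~\ref{covpp} to each of the three terms gives the covering form of the result.

\begin{corollary}\label{covering}
If $\sigma>\aleph_0$ in Theorem~\ref{main}, then
\[
\cov(\mu,\mu,\theta,\sigma)=\cov(\mu,\mu,\cf(\mu)^+,\sigma)+\cov(\mu,\mu,\theta,\tau).
\]
\end{corollary}

The choices $\tau=\sigma^+$ and $\tau=\cf(\mu)$ give the equations of \cite[Section 7.1]{dichotomy}, including (\ref{example}). The second choice no longer requires $\cf(\mu)<\sigma^{+\omega}$.

\subsection{The other questions}
Gitik and Shelah \cite[Theorem 1.5]{GS1} showed that, for fixed $\mu$ and $\sigma$, the cardinal $\pp_{\Gamma(\theta,\sigma)}(\mu)$ takes finitely many values as $\theta$ ranges over the regular cardinals in $(\cf(\mu),\mu)$. Eisworth observed that this, together with his conjecture, gives finitely many values even when both $\theta$ and $\sigma$ vary. So Question 2 of \cite{dichotomy} also has a positive answer. We do not settle his Question 1, which asks for a proof of the covering equations that avoids pseudopowers, and our argument does not give Corollary~\ref{covering} for $\sigma=\aleph_0$.

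\begin{thebibliography}{9}
\bibitem{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, in Handbook of Set Theory, Springer, 2010, 1149--1227.
\bibitem{dichotomy} T. Eisworth, \emph{The pseudopower dichotomy}, J. Symbolic Logic 88 (2023), 1655--1681. Section and question numbers refer to the preprint, arXiv:2101.12687.
\bibitem{covering} T. Eisworth, \emph{Covering numbers and pcf theory}, arXiv:2611.17157 (2026).
\bibitem{GS1} M. Gitik and S. Shelah, \emph{Less saturated ideals}, Proc. Amer. Math. Soc. 125 (1997), 1523--1530.
\bibitem{GS2} M. Gitik and S. Shelah, \emph{Applications of pcf for mild large cardinals to elementary embeddings}, arXiv:1307.5977 (2013).
\bibitem{more} S. Shelah, \emph{More on cardinal arithmetic}, Arch. Math. Logic 32 (1993), 399--428.
\bibitem{cardarith} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.
\bibitem{further} S. Shelah, \emph{Further cardinal arithmetic}, Israel J. Math. 95 (1996), 61--114.
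\end{thebibliography}
\end{document}
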